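\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1:}}

\begin{document}

\title{A self-contained answer to Dirac's question on disjoint cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1963, Dirac asked for a description of the $(2k-1)$-connected multigraphs with no $k$ disjoint cycles. Kierstead, Kostochka and Yeager gave one. Their proof imports Lov\'asz's theorem on multigraphs with no two disjoint cycles, and also the case of simple graphs, which rests on a long Ore-type argument and on results about equitable coloring. We give a short elementary proof of the full theorem, including the case of simple graphs, that assumes none of these results.
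\end{abstract}

\maketitle
\noindent{\small Mathematics Subject Classification: 05C15, 05C35, 05C38, 05C40.}

\noindent{\small Keywords: Disjoint cycles, multigraphs, minimum degree, equitable coloring.}

\section{Introduction}

The word \emph{graph} is reserved here for simple graphs, and \emph{disjoint} means vertex-disjoint. In a multigraph, two parallel edges form a cycle of length $2$. We write $|G|$, $\delta(G)$, $\Delta(G)$ and $\alpha(G)$ for the order, minimum degree, maximum degree and independence number of $G$. The complement of a graph $G$ is $\overline G$, and $\vee$ denotes the join. A \emph{wheel} is a graph $K_1\vee C_t$.

The subject begins with a theorem of Corr\'adi and Hajnal from 1963.

\begin{theorem}[\cite{CH}]\label{ch}
A graph with at least $3k$ vertices and minimum degree at least $2k$ has $k$ disjoint cycles.
\end{theorem}

Kierstead, Kostochka and Yeager determined what can go wrong when the minimum degree drops by one. Put $Y_{h,t}=\overline K_h\vee(K_t\cup K_t)$, and let $X_0$ be the vertex set of $\overline K_h$.

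\begin{theorem}[\cite{KKY1}]\label{simple}
Let $k\ge1$, and let $G$ be a graph on $n\ge3k$ vertices with $\delta(G)\ge2k-1$ and no $k$ disjoint cycles. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\alpha(G)=n-2k+1$;
\item[(ii)] $k\ge3$ is odd and $G=Y_{k,k}$;
\item[(iii)] $k=2$ and $G$ is a wheel;
\item[(iv)] $k=1$ and $G$ is a forest.
\end{enumerate}
\end{theorem}

Each of these graphs has a vertex of degree $2k-1$, so Theorem~\ref{simple} implies Theorem~\ref{ch}. Its motivation is a problem of Dirac, who solved the case $k=2$.

\begin{question}[\cite{Di}]\label{dirac}
Which multigraphs are $(2k-1)$-connected and yet have no $k$ disjoint cycles?
\end{question}

The answer, Theorem~\ref{main} below, was found by the same three authors~\cite{KKY2}. Their proof assumes Theorem~\ref{simple} and Lov\'asz's description~\cite{Lo} of the multigraphs with no two disjoint cycles. In turn, Theorem~\ref{simple} is derived in~\cite{KKY1} from a long Ore-type argument when $n>3k$, and from results on equitable coloring (see~\cite{KK2}) when $n=3k$. An Ore-type extension of Theorem~\ref{main} appears in~\cite{KKMY}. Triangle packings near this degree threshold were studied earlier by Catlin~\cite{Ca}. DeBiasio~\cite{De} recently used Catlin's method to give a short proof of the Hajnal--Szemer\'edi theorem; for triangles, that theorem requires minimum degree $2k$.

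We prove Theorem~\ref{main} from first principles, with two simplifications. First, the multigraph obstructions are viewed as regular components of the complement. One exchange argument then applies to all of them, and Lov\'asz's theorem is not needed. Second, we give a short proof of Theorem~\ref{simple}, where most of the difficulty lies. A count on four vertices replaces the long analysis of the forest left by $k-1$ shortest cycles, and a single clique property (Claim~\ref{clique}) drives the case $n=3k$.

Several ideas are borrowed. The sufficiency proof, the deletion of a maximum matching of multiple edges, and the treatment of large wheels follow~\cite{KKY2}. Claim~\ref{exchange} extends the argument used there for independent sets, and Claim~\ref{miss} adapts the treatment of forests. Edge-maximal graphs and shortest packings are used as in Enomoto~\cite{En} and in~\cite{KKY1}, and Lemma~\ref{two} is a standard step of that method. Accessible and terminal classes, solo neighbors, and the counting in Claims~\ref{few} and~\ref{heavy} come from the approach of Kierstead and Kostochka to equitable coloring~\cite{KK1,KKMS}. Everything we use is proved below.

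Section~2 states Theorem~\ref{main}, Sections~3 and~4 deduce it from Theorem~\ref{simple}, and Section~5 proves Theorem~\ref{simple}.

\section{Preliminaries and statement of the main result}

\subsection{Notation}
Let $\mathcal D_k$ consist of the multigraphs in which every vertex is adjacent to at least $2k-1$ other vertices. It contains all $(2k-1)$-connected multigraphs. If $G\in\mathcal D_k$ has $n$ vertices, then $\alpha(G)\le n-2k+1$. An independent set of size $n-2k+1$ is \emph{big}, and $G$ is \emph{extremal} if it has a big set. A vertex of a big set is adjacent to everything outside that set, so distinct big sets are disjoint.

Let $G$ be loopless, with underlying graph $\widetilde G$. A pair of vertices joined by parallel edges is a \emph{strong edge}. The strong edges and their ends form a graph $F$, whose matching number is denoted by $\alpha'$. We write $G-F$ for $G-V(F)$. A set $S=\{v_0,\dots,v_s\}\subseteq V(F)$ is a \emph{superstar with center $v_0$} if $F-S$ has a perfect matching and $v_0$ is the only neighbor in $F$ of each of $v_1,\dots,v_s$.

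The number of edges between $U$ and $W$ is $\|U,W\|$. A vertex is \emph{complete} to a set if it is adjacent to all of it.

\subsection{Preliminaries and main result}
When $n=3k$, Theorem~\ref{simple} has the following consequence for complements.
\begin{equation}\label{comp}
\parbox{0.85\textwidth}{A graph on $3k$ vertices with maximum degree at most $k$ splits into independent triples, unless it contains $K_{k+1}$, or $K_{k,k}$ with $k\ge3$ odd, or $C_5$ with $k=2$.}
\end{equation}

The next lemma is used in both Sections~4 and~5.

\begin{lemma}\label{forest}
A forest with two disjoint edges contains disjoint paths $P_1,P_2$, where $P_i$ has distinct ends $u_i,v_i$, such that $u_i$ is a leaf and $v_i$ is either a leaf or a neighbor of $u_i$ of degree $2$. If two components have edges, then all four ends can be taken to be leaves.
\end{lemma}

\begin{proof}
If two components have edges, take a longest path in each. Otherwise take a longest path $x_1\dots x_t$; then $t\ge4$. Let $u_1=x_1$. Let $v_1$ be another leaf adjacent to $x_2$ if there is one, and let $v_1=x_2$ if not. Do the same at the other end.
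\end{proof}

\begin{theorem}[\cite{KKY2}]\label{main}
Let $k\ge2$, let $G\in\mathcal D_k$ be loopless with $n$ vertices, and put $k'=k-\alpha'$. Then $G$ has no $k$ disjoint cycles exactly when at least one of the following is true.
\begin{enumerate}
\item[(a)] $n+\alpha'<3k$.
\item[(b)] $F$ has a perfect matching, and either

{\rm(i)} $k'$ is odd and $G-F=Y_{k',k'}$, or

{\rm(ii)} $k'=2<k$ and $G-F=K_1\vee C_5$.
\item[(c)] $G$ is extremal, and either

{\rm(i)} some big set meets no strong edge, or

{\rm(ii)} there are distinct big sets $I,J$ and a vertex outside $I\cup J$ that lies on every strong edge meeting $I\cup J$.
\item[(d)] $n=2\alpha'+3k'$, $k'$ is odd, and for some superstar $S=\{v_0,\dots,v_s\}$ with center $v_0$, either

{\rm(i)} $G-(F-S+v_0)=Y_{k'+1,k'}$, or

{\rm(ii)} $s=2$, $v_1v_2\in E(G)$, $G-F=Y_{k'-1,k'}$, and neither $v_1$ nor $v_2$ has a neighbor in the set $X_0$ of $G-F$.
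\item[(e)] $k=2$, $\widetilde G$ is a wheel, and every strong edge is a spoke.
\item[(f)] $k'=2$, $|F|=2\alpha'+1=n-5$, and $G-F=C_5$.
\end{enumerate}
\end{theorem}

Multigraphs with a loop are handled in~\cite{KKY2} by a direct application of Theorem~\ref{ch}, so Theorem~\ref{main} settles Question~\ref{dirac}.

\section{Proof of sufficiency in Theorem~\ref{main}}

Suppose $G$ has $k$ disjoint cycles, and let $M$ be the matching of $F$ formed by those of length $2$. Then $n\ge3k-|M|\ge3k-\alpha'$, which excludes (a). In (e), every cycle other than the rim uses the hub and meets the rim, so (e) is excluded too.

Only $2k-1$ vertices lie outside a big set $I$. So one of the cycles has at most one vertex outside $I$, and it is an edge of $M$ meeting $I$. This excludes (c)(i). In (c)(ii), the edges of $M$ obtained from $I$ and $J$ share the given vertex and hence coincide. But one edge cannot contain that vertex and meet both $I$ and $J$.

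In (b), (d) and (f) we have $n=3k-\alpha'$. Hence $|M|=\alpha'$, and $G'=G-V(M)$ splits into $k'$ triangles. In (b)(ii) and (f), $G'$ is an induced $C_5$ plus one vertex, so this is impossible. In (d), the set $V(F)-S+v_0$ has $2\alpha'-1$ vertices, and $M$ covers at most one of $v_1,\dots,v_s$. So $V(M)$ is this set together with one $v_i$. Thus in (b)(i) and (d), either $G'$ has $k'+1$ independent vertices or $G'\subseteq Y_{k',k'}$. The first is impossible, as a triangle contains at most one of them. In the second, every triangle takes one vertex from $X_0$ and two from the same clique, although the cliques have odd order. \qed

\section{Proof of necessity in Theorem~\ref{main}}

Suppose $G$ has no $k$ disjoint cycles, and (a) and (e) fail. For a maximum matching $M$ of $F$, put $G_M=G-V(M)$. This is a simple graph in $\mathcal D_{k'}$ with $n'=n-2\alpha'\ge3k'$ vertices and no $k'$ disjoint cycles. In particular, $k'\ge1$.

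Let $H$ be the complement of $\widetilde G$, and put $d=n-2k=n'-2k'$. Then $\Delta(H)\le d$ and $3d\ge n'$. A \emph{barrier} is a big set or, when $n'=3k'$, the vertex set of a copy in $H$ of $K_{k',k'}$ (if $k'\ge3$ is odd) or of $C_5$ (if $k'=2$). Every barrier spans a $d$-regular subgraph of $H$, and is therefore a component of $H$. So barriers are pairwise disjoint, and each has at least $d+1$ vertices.

\begin{claim}\label{miss}
Every maximum matching $M$ of $F$ misses some barrier.
\end{claim}

\begin{proof}
If not, then by Theorem~\ref{simple}, either $k'=2$ and $G_M$ is a wheel with at least six spokes, or $k'=1$ and $G_M$ is a forest with two disjoint edges. In both cases $M\ne\emptyset$, since $k\ge2$ and (e) fails. A vertex of degree $2k'-1+j$ in $G_M$ has at most $j$ nonneighbors in $V(M)$. It suffices to find $k'+1$ disjoint cycles in $G_M+y+z$ for some $yz\in M$.

In the wheel, the rim is complete to $V(M)$. So three disjoint rim edges form triangles with $y$, $z$ and the hub.

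In the forest, take $P_1,P_2$ from Lemma~\ref{forest}. Each $u_i$ is complete to $V(M)$, and each $v_i$ has at most one nonneighbor there. If $|M|\ge2$, then some $yz\in M$ can be labeled so that $v_1y,v_2z\in E(G)$, and $P_1+y$ and $P_2+z$ contain cycles. So $|M|=1$, $k=2$ and $n\ge6$, and Theorem~\ref{simple} applies to $\widetilde G$. If $\widetilde G$ is a wheel, then no rim edge is strong, so (e) holds. If $\widetilde G$ is extremal, then deleting two adjacent vertices leaves a $4$-cycle or a spanning star. But $G_M$ contains neither.
\end{proof}

\begin{claim}\label{exchange}
If every barrier meets a strong edge, then there are a maximum matching $M$ of $F$, an edge $yz\in M$, and distinct barriers $O_1,O_2\subseteq V(G_M)+z$ such that $y$ lies on every strong edge meeting $O_1\cup O_2$.
\end{claim}

\begin{proof}
Choose a maximum matching $M$ that meets as many barriers as possible. It misses some barrier $O_1$. Let $xy$ be a strong edge with $x\in O_1$. As $M$ is maximum, it contains an edge $yz$. The matching $M'=M-yz+xy$ meets $O_1$, so it must miss a barrier $O_2$ that $M$ meets. Thus $O_2\cap V(M)=\{z\}$.

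A strong edge $x'y'$ with $x'\in O_1$ and $y'\ne y$ would likewise give $y'z'\in M$ and a barrier $O_3$ with $O_3\cap V(M)=\{z'\}$. Since $z'\ne z$, the three barriers would be distinct, and $n'\ge(d+1)+d+d>n'$. So $y$ lies on every strong edge meeting $O_1$. Finally, $M'$ meets as many barriers as $M$ and misses $O_2$. The same argument, applied to $M'$ and the strong edge $zy$, shows that $y$ lies on every strong edge meeting $O_2$.
\end{proof}

Superstars arise as follows. Let $M$ be a maximum matching of $F$, let $yz\in M$, and put $W=V(G_M)+z$. Suppose $y$ lies on every strong edge meeting $W$. Then $M-yz$ witnesses that
\begin{equation}\label{super}
S=(V(F)\cap W)+y\text{ is a superstar with center $y$, and }G-(F-S+y)=G[W].
\end{equation}

\case{1} Every barrier meets a strong edge. Apply Claim~\ref{exchange}. If $O_1$ and $O_2$ are both big, then (c)(ii) holds. Otherwise $|O_1|+|O_2|\le n'+1=3k'+1$. This forces one of them to span $K_{k',k'}$ in $H$, the other to be big, and $O_1\cup O_2=V(G_M)+z$. So $G[O_1\cup O_2]=Y_{k'+1,k'}$, and \eqref{super} gives (d)(i).

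\case{2} Some barrier $O$ meets no strong edge. If $O$ is big, then (c)(i) holds. If $H[O]=C_5$, then $V(F)$ lies among the $2\alpha'+1$ vertices outside $O$. So either (f) holds, or $F$ has a perfect matching and $G-F=K_1\vee C_5$. As (e) fails, the latter is (b)(ii).

Now let $H[O]=K_{k',k'}$. For any maximum matching $M$, the set $X=V(G_M)-O$ has only $k'$ vertices, so $G_M$ contains no big set. By Theorem~\ref{simple}, $G_M=Y_{k',k'}$, and $X$ is independent in $G$. If no strong edge meets $X$, then (b)(i) holds. Otherwise let $xy$ be strong with $x\in X$, and let $yz\in M$. The matching $M'=M-yz+xy$ shows that $X-x+z$ is independent as well.

Suppose $x'y'$ is strong, with $x'\in X$, $y'\ne y$ and $y'z'\in M$. Then $X-x'+z'$ is also independent. So a vertex of $X-x-x'$ is adjacent in $H$ to $z$, to $z'$ and to the rest of $X$, contrary to $\Delta(H)\le k'$. Hence $y$ lies on every strong edge meeting $X$. Using $M'$, the same is true of $X-x+z$, and so \eqref{super} applies.

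If $xz\notin E(G)$, then $G[O\cup X+z]=Y_{k'+1,k'}$, and (d)(i) holds. If $xz\in E(G)$, then $X-x'+z$ is not independent for any $x'\in X-x$, so no such $x'y$ is strong. Hence $S=\{y,x,z\}$, and (d)(ii) holds. \qed

\section{Proof of Theorem~\ref{simple}}

We use induction on $k$. The case $k=1$ is trivial, so let $k\ge2$. We may assume that adding any edge to $G$ creates $k$ disjoint cycles. Indeed, a big set of a spanning supergraph is big in $G$, and in the graphs of (ii) and (iii) every edge has an end of degree $2k-1$. Since $G$ is not complete, it therefore has $k-1$ disjoint cycles and a path on at least three vertices disjoint from them.

\subsection{Shortest packings}
A \emph{packing} is a set $\mathcal C$ of $k-1$ disjoint cycles of minimum total length. Its \emph{remainder} is the forest $R=G-\bigcup\mathcal C$. All remainders have the same order $r\ge3$, and if $r=3$, then some remainder is a path.

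By minimality, each $C\in\mathcal C$ is induced. Moreover, if $x\in R$ has at least two neighbors on $C$, then either $C$ is a triangle, or $C$ is a $4$-cycle and $x$ has exactly two neighbors on it, which are opposite. We say that $x$ \emph{can replace} $w\in C$ if it is adjacent to both neighbors of $w$ on $C$. The replacement gives a packing with remainder $R-x+w$. If $\|x,C\|=3$, then $x$ can replace every vertex of $C$. If $\|x,C\|=2$, then it can replace each of its nonneighbors on $C$.

\begin{lemma}\label{star}
Suppose some remainder has an edge. Suppose also that every such remainder is a star whose leaves have the same neighborhood in $G$, with exactly two vertices on each cycle of the packing. Then $G$ is extremal.
\end{lemma}

\begin{proof}
Let $x,y$ be leaves of such a remainder, so that $|N(x)|=2k-1$. A vertex $w\notin N(x)$ is either a leaf or can be replaced by $x$. In the latter case, $w$ and $y$ are nonadjacent vertices of the new star, so $N(w)=N(y)=N(x)$. Hence $V(G)-N(x)$ is big.
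\end{proof}

\begin{lemma}\label{two}
If $C,C'$ are distinct cycles of a packing and $|C|\ge\max\{4,|C'|\}$, then $\|C,C'\|\le2|C|$.
\end{lemma}

\begin{proof}
If not, then some $v\in C$ has neighbors $w_1,\dots,w_j$ on $C'$, in cyclic order, with $j\ge3$. The arc from $w_i$ to $w_{i+1}$ forms a cycle with $v$; let $Q_i$ be the rest of $C'$. Any two edges between the paths $Q_i$ and $C-v$ close a second cycle, which by minimality contains all of $C-v$. So $\|Q_i,C-v\|\le2$, with equality only if each end of $C-v$ receives one edge.

If $j\ge4$, then $Q_1,Q_3$ cover $C'$, and $\|C,C'\|\le j+4\le2|C|$. So $j=3$. Now $Q_1,Q_2,Q_3$ cover $C'$, and $\|C,C'\|\le9$. Hence $|C|=4$ and equality holds. The two neighbors of $v$ on $C$ then send three edges each to $C'$, and the fourth vertex sends none. Repeating the argument with a neighbor of $v$ shows that the fourth vertex sends three, a contradiction.
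\end{proof}

\case{1} Some remainder $R$ has two disjoint edges. Take $P_1,P_2$ from Lemma~\ref{forest}, with four leaves as ends if possible, and put $X=\{u_1,v_1,u_2,v_2\}$. For no $C\in\mathcal C$ does $R\cup C$ span two disjoint cycles. We first bound $\|X,C\|$.

If $|C|\ge5$, then $\|X,C\|\le4$. Let $|C|=4$. Suppose each $P_i$ has one end with two neighbors on $C$ and the other end adjacent to $w_i\in C$. If $w_1\ne w_2$, split $C$ into two disjoint edges, one containing each $w_i$. Then each path forms a cycle with its edge, which is impossible. So necessarily $w_1=w_2$, and it follows that $\|X,C\|\le6$.

Let $C$ be a triangle, and put $e_i=\|\{u_i,v_i\},C\|$, where $e_1\ge e_2$. If the ends of one path have a common neighbor $t\in C$, then the ends of the other send at most one edge to $C-t$. Such a $t$ exists for $P_1$ when $e_1\ge4$. Then $e_2\le2$, since otherwise $t$ is a common neighbor for $P_2$ too, and $e_1\le3$. If $e_1=6$, then every $t$ serves, so $e_2\le1$. Thus $\|X,C\|\le7$, with equality only if $e_1\ge5$.

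The degrees of $X$ in $R$ sum to at most $6$, so
\[
8(k-1)-2\le\|X,\textstyle\bigcup\mathcal C\|\le7(k-1).
\]
Hence $k\le3$. Also $X$ does not consist of four leaves, so only one component $Q$ of $R$ has edges. Note that for a triangle $T\in\mathcal C$ and $t\in T$,
\begin{equation}\label{leaf}
\text{if $x\in R$ has degree at most $1$ in $R$ and is complete to $T-t$, then }\|t,Q-x\|\le1.
\end{equation}
In particular, if such an $x$ is complete to $T$, then $\|X-x,T\|\le3$.

\smallskip\noindent{\em Case 1.1:} $k=3$. Then the two cycles $T,T'$ are triangles receiving seven edges each from $X$. Each $u_i$ sends four of these edges and each $v_i$ sends three. By \eqref{leaf}, no $u_i$ is complete to a triangle, so $u_i$ has two neighbors on each. Since each triangle receives at least five edges from the ends of one path, we may assume that $v_1$ is complete to $T$ and $v_2$ to $T'$. Let $t\in T$ and $t'\in T'$ be common neighbors of $u_1,u_2$. Then $u_1tu_2t'$, $T-t+v_1$ and $T'-t'+v_2$ are three disjoint cycles, a contradiction.

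\smallskip\noindent{\em Case 1.2:} $k=2$. Let $\mathcal C=\{C\}$. Then $\|u_i,C\|\ge2$ and $\|v_i,C\|\ge1$. If $|C|=4$, then as shown above, $v_1$ and $v_2$ have the same unique neighbor $w$ on $C$. So $v_1$ is not a leaf, and it is adjacent to $u_1$. As $G$ has no triangle, $u_1w\notin E(G)$. Now $C-w+u_1$ is a cycle, and $w$ forms another with the $v_1,v_2$-path of $Q$.

So $C$ is a triangle. By \eqref{leaf}, no vertex of degree at most $1$ in $R$ is complete to $C$. Hence $R=Q$, and $u_i$ has exactly one nonneighbor $t_i\in C$. By \eqref{leaf} again, $t_i$ has exactly one neighbor in $R$.

Suppose $t_1=t_2=t$, and let $w$ be that neighbor. Delete an edge of $R$ separating $P_1$ from $P_2$; say $w$ lies on the side of $P_2$. Then $v_1$ has a neighbor $h\in C-t$, and $P_1+h$ contains a cycle. The $w,u_2$-path of $R$ forms a disjoint cycle with $C-h$, a contradiction. So $t_1\ne t_2$. Let $h$ be the third vertex of $C$. Then $G-h$ is the tree $R$ together with the path $u_1t_2t_1u_2$. Since $\delta(G)\ge3$, the graph $G-h$ is a cycle and $G$ is a wheel.

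\case{2} $r\ge4$ and no remainder has two disjoint edges. Some remainder has an edge. Indeed, two isolated vertices of a remainder send at least five edges to some cycle, and then one of them can replace a neighbor of the other.

Any remainder $R$ with an edge is a star, with center $c$ say, plus isolated vertices. Fix a leaf $z$, and let $x,y\in R-c-z$ be distinct. If $x$ can replace $w$, then $yw\notin E(G)$, since $yw$ and $cz$ would be disjoint edges of a remainder. The same holds with $x$ and $y$ interchanged. So $\|\{x,y\},C\|\le4$ for each $C\in\mathcal C$, with equality only if $x$ and $y$ have the same two neighbors on $C$. Their degrees sum to at least $2+4(k-1)$. Hence equality holds for every $C$, and both are adjacent to $c$. As $x,y,z$ were arbitrary, Lemma~\ref{star} applies.

\case{3} $r=3$, and whenever two vertices of a remainder are adjacent, the third has at most two neighbors on each cycle. Counting degrees, every remainder with an edge is a path $xcy$, and $x$ and $y$ have exactly two neighbors on each cycle. By Lemma~\ref{star}, we may assume that for some such remainder, $x$ and $y$ have different neighbors on a cycle $C$.

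Let $w\in C$ be adjacent to $y$ but not to $x$, and replace $w$ by $x$. The new remainder is the path $wyc$. So $c$ has exactly two neighbors on $C-w+x$, one of them $x$. If $|C|=4$, then the other is the vertex opposite $w$. It forms a triangle with $c$ and $y$, contrary to minimality. So $C=wtt'$, where $yt\in E(G)$. Now $ct'\notin E(G)$, because $cxt'$ and $ywt$ would be disjoint triangles. We conclude that
\begin{equation}\label{wheel}
\|c,C\|=1,\text{ and $R\cup C$ contains a wheel with hub $t$ and rim $xcywt'$.}
\end{equation}

If $k=2$, then $G$ is this wheel, since a chord of the rim would create two disjoint triangles. Otherwise let $C'$ be another cycle of the packing. Any three consecutive rim vertices form a remainder, so every rim vertex has exactly two neighbors on $C'$. The argument for \eqref{wheel}, applied to $C'$, then shows that rim vertices at distance two along the rim have the same neighbors on $C'$. Hence all five do. Replacing a nonneighbor of $x$ on $C'$ by $x$ gives a remainder with an edge and an isolated vertex, a contradiction.

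\medskip
In the cases that remain, $r=3$ and $V(G)$ splits into an edge $S$, a $4$-clique $L$, and $k-2$ cycles. These cycles form a packing with any triangle of $L$.

\case{4} $n>3k$. Let $C$ be a longest of the $k-2$ cycles, so $|C|\ge4$. By Lemma~\ref{two},
\[
\|C,S\cup L\|\ge(2k-1)|C|-2|C|-2(k-3)|C|=3|C|\ge12.
\]
Each of the six vertices of $S\cup L$ lies in a remainder, and so has at most two neighbors on $C$. Hence equality holds throughout: $|C|=4$, each vertex of $S$ has two opposite neighbors on $C$, and $\|C,C'\|=8$ for each of the other $k-3$ cycles $C'$. By minimality, $C\cup S$ spans no triangle. So it induces $K_{3,3}$, with parts $P$ and $Q$ say.

Any $4$-cycle of this $K_{3,3}$ can play the role of $C$. So for each $C'$, all vertices of $P$ have the same number $p$ of neighbors on $C'$, all vertices of $Q$ have the same number $q$, and $p+q=4$. Each of these vertices lies in a remainder, so $p,q\le3$. Suppose $p=3$. Then $C'$ is a triangle, and some $t\in C'$ has a neighbor in $Q$. Extend this edge and the edge $C'-t$ to triangles, using two vertices of $P$. They could be used instead of $C$ and $C'$, contrary to minimality. By symmetry, $p=q=2$.

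So each vertex of $P\cup Q$ has at least $2k-1-3-2(k-3)=2$ neighbors in $L$. Take $x\in P$ and $y\in Q$. If they have a common neighbor in $L$, then $L+x+y$ splits into two triangles. If they have none, then each has two neighbors in $L$, and again $L+x+y$ splits into two triangles. This contradicts minimality.

\subsection{Triangles}\mbox{}

\case{5} $n=3k$. We show that $G=Y_{k,k}$ with $k$ odd. From here on, adjacency, cliques and independence refer to $H=\overline G$, which has $\Delta(H)\le k$. A \emph{factor} of a set is a partition of it into independent triples; $V(H)$ has none. A \emph{near-factor} is a partition of $V(H)$ into independent \emph{classes}: a pair $S$, a $4$-set $L$, and $k-2$ triples. We have seen that one exists.

A vertex is \emph{movable} to a class other than its own if it has no neighbor there. Draw an arc $W\to W'$ if some vertex of $W$ is movable to $W'$. Call $W$ \emph{accessible} if there is a directed path from $W$ to $S$. To \emph{shift} along the path is to move one such vertex along each arc. This keeps the classes independent, enlarges $S$ and shrinks $W$. So $L$ is not accessible.

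Take an \emph{optimal} near-factor, one with the largest number $a$ of accessible classes. Let $A$ be their union, $B=V(H)-A$ and $b=k-a$. Then $b\ge1$ and $|B|=3b+1$. Every $y\in B$ has a neighbor in every accessible class. Therefore $\|y,B\|\le b$, and
\begin{equation}\label{excess}
\text{$y$ has more than one neighbor in at most $b-\|y,B\|$ accessible classes.}
\end{equation}
If $a=1$, then $3k-2=|B|\le2k$. So $k=2$ and the two vertices of $S$ have disjoint pairs of neighbors in $L$, which gives a factor. Hence $a\ge2$.

An accessible class $T\ne S$ is \emph{terminal} if every other accessible class has a path to $S$ avoiding $T$. The leaves of any spanning in-tree of the accessible classes, rooted at $S$, are terminal. A vertex of a terminal class $T$ is \emph{mobile} if it is movable to an accessible class, and \emph{fixed} otherwise. Each terminal class has a mobile vertex. If $m\in T$ is mobile, then moving it and shifting shows that
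\begin{equation}\label{hole}
A-(T-m)\text{ has a factor.}
\end{equation}
A fixed vertex has at least $a-1$ neighbors in $A$, and so at most $b+1$ in $B$. Call $y\in B$ \emph{solo} for $z\in T$ if $z$ is its only neighbor in $T$.

\begin{claim}\label{solo}
Let $T$ be terminal, let $y$ be solo for $z\in T$, and suppose $B-y$ has a factor. Then $z$ is fixed, and $y$ is adjacent to every other vertex that is solo for $z$.
\end{claim}

\begin{proof}
If $z$ were mobile, then $T-z+y$, a factor of $B-y$ and \eqref{hole} would give a factor of $V(H)$. So $T=\{z,m,w\}$ with $z$ fixed and $m$ mobile. Suppose $y'\ne y$ is solo for $z$ and not adjacent to $y$. Let $Y$ be the triple containing $y'$ in a factor of $B-y$.

If $y'$ is the only neighbor of $z$ in $Y$, then $Y-y'+z$, $\{w,y,y'\}$, the other triples of $B-y$ and \eqref{hole} give a factor of $V(H)$. So $\|z,Y\|\ge2$. As $\|z,B-y\|\le b$, some other triple $Y'$ of this factor contains no neighbor of $z$. Form a near-factor using this factor of $B-y$ and the classes of $A$, with $Y'+z$ instead of $Y'$ and $T-z+y$ instead of $T$. The old accessible classes other than $T$ remain accessible. So is $T-z+y$, by way of $m$, and so is $Y$, by way of $y'$. This contradicts optimality.
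\end{proof}

By induction, \eqref{comp} holds with $b$ in place of $k$. Since $H[B]$ is $b$-colorable, it contains no $K_{b+1}$, and no $C_5$ if $b=2$. Suppose it contains $K_{b,b}$ with $b\ge3$. This is a component of $H[B]$, and there is no room for a second copy. So each of its vertices $y$ leaves a set $B-y$ with a factor. By \eqref{excess}, $y$ is solo for a vertex of a given terminal class $T$. Three vertices on one side of $K_{b,b}$ now yield three fixed vertices in $T$, by Claim~\ref{solo}. This is impossible. Thus $H[B]$ contains none of the exceptions in \eqref{comp}, and $B-y$ has a factor for every $y\in B$.

\begin{claim}\label{clique}
Let $T=\{z,m,w\}$ be terminal, with $z$ fixed and $m$ mobile. Then the nonneighbors of $w$ in $B$ form a clique.
\end{claim}

\begin{proof}
By \eqref{hole}, every nonneighbor of $w$ in $B$ is adjacent to $z$. Suppose two of them, $y$ and $y'$, are nonadjacent. Choose them with $y$ solo for $z$ if possible, and put $B'=B-y-y'+z$. Then $z$ has at most $b-1$ neighbors in $B'$.

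Suppose $v\in B'$ has more than $b$ neighbors in $B'$. Then $\|v,B\|=b$, and $v$ is adjacent to $z$ but not to $y$. By \eqref{excess}, $v$ is solo for $z$. So the pair $v,y$ was a possible choice, and hence $y$ is solo for $z$ too. This contradicts Claim~\ref{solo}.

Thus $\Delta(H[B'])\le b$. The exceptions in \eqref{comp} are $b$-regular, so one in $H[B']$ would avoid $z$ and lie in $H[B]$. Hence $B'$ has a factor. With $\{w,y,y'\}$ and \eqref{hole}, it gives a factor of $V(H)$.
\end{proof}

Cliques in $B$ have at most $b$ vertices. So in Claim~\ref{clique}, $\|w,B\|\ge2b+1$. Hence $w$ is mobile, and by symmetry $\|m,B\|\ge2b+1$. If instead a terminal class $T$ has no fixed vertex, then $\|T,B\|\ge2|B|=6b+2$ by Claim~\ref{solo}. In either case, the vertices that are solo for members of $T$ form a clique, and
\begin{equation}\label{large}
\parbox{0.85\textwidth}{some vertex of $T$ has at least $2b+1$ neighbors in $B$; if none has more, then two have exactly $2b+1$.}
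\end{equation}

\begin{claim}\label{few}
There are at most $b$ terminal classes.
\end{claim}

\begin{proof}
Suppose there are $\tau>b$, and let $J$ be a maximal independent subset of $B$. For each terminal class, at most one vertex of $J$ has a unique neighbor in it. By \eqref{excess} and the maximality of $J$,
\[
\tau\ge\sum_{y\in J}(\tau-b+\|y,B\|)\ge|J|(\tau-b-1)+|B|\ge\tau+2b,
\]
a contradiction.
\end{proof}

Call a vertex of $A$ \emph{heavy} if it has $k$ neighbors in $B$, and hence none in $A$.

\begin{claim}\label{heavy}
We have $k=2b+1$, and each of the $b$ accessible triples has two heavy vertices.
\end{claim}

\begin{proof}
For an accessible class $U$, let $D(U)$ be the set of other accessible classes all of whose paths to $S$ pass through $U$. Then $D(U)\ne\emptyset$ exactly when $U$ is not terminal. Also $W\in D(U)$ implies $D(W)\subseteq D(U)-W$. So every nonempty $D(U_0)$ contains a nonempty $D(U)$ consisting of terminal classes.

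Consider such a $D(U)$. A vertex in one of its classes has a neighbor in each accessible class outside $D(U)+U$. It therefore has at most $b+1+|D(U)|$ neighbors in $B$. By \eqref{large} and Claim~\ref{few}, $|D(U)|=b$, and $D(U)$ is the set of all terminal classes. By \eqref{large} again, each terminal class has two vertices with exactly $2b+1$ neighbors in $B$. These vertices attain the bound just given, so they are movable to $U$. It remains to show that $U=S$, for then $a=b+1$.

Suppose not, and take a path from $U$ to $S$. It avoids $D(U)$. It contains every nonterminal accessible class $U_0$, because $D(U_0)$ contains all terminal classes, and these have arcs to $U$. Shift along this path. In the new near-factor, the pair is a subset of $U$. The classes of the path are accessible by the reverse moves, and the $b$ classes of $D(U)$ have arcs to the pair. So the new near-factor is optimal, and its pair has at least $b+1$ in-neighbors. A breadth-first in-tree then has at least $b+1$ leaves, contrary to Claim~\ref{few}.
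\end{proof}

Any partition of $A$ into an independent pair and $b$ independent triples, with a heavy vertex in each triple, gives an optimal near-factor in which these triples are terminal. Move a heavy vertex from a triple to $S$. Claim~\ref{heavy}, applied to the result, shows that $S$ also had a heavy vertex. So $A=X\cup Z$, where $X$ consists of $2b+1$ heavy vertices and $|Z|=b+1$. Each $x\in X$ has exactly $b$ nonneighbors in $B$. Let $Q_x$ be their set, and put $Q=\bigcup_{x\in X}Q_x$.

For $x\in X$ and $z\in Z$, the set $A-x-z$ has a factor: give each vertex of $Z-z$ two vertices of $X-x$. So every $y\in B$ is adjacent to $x$ or $z$. Hence every vertex of $Q$ is complete to $Z$. If two vertices of $Z$ were nonadjacent, we could put them in one triple, and $A-x-x'$ would have a factor for all distinct $x,x'\in X$. A vertex of $Q_x$ would then be complete to $A-x$, which has $3b+1>k$ vertices. So $Z$ is a clique, and the degree bound on $Z$ gives $|Q|\le b+1$.

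Given $x\in X$, partition $A$ into a pair and $b$ triples, with one vertex of $Z$ in each class and $x$ in a triple. In that triple the vertex of $Z$ is fixed and the other two are mobile. By Claim~\ref{clique}, $Q_x$ is a clique. So every vertex of $Q$ has at least $(b+1)+(b-1)=k-1$ neighbors in $Z\cup Q$, and at most one in $X$. If $|Q|=b+1$, then each $x\in X$ has a neighbor in $Q$, and $2b+1\le\|X,Q\|\le b+1$, which is false. Thus $|Q|=b$, and $Z\cup Q$ is a $k$-clique. The $k$-sets $X$ and $B-Q$ are complete to each other, so they span a component $K_{k,k}$. Hence $H=K_{k,k}\cup K_k$, that is, $G=Y_{k,k}$ with $k=2b+1$. \qed

\end{document}
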